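\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Extremal Statistics of Enstrophy for a Given Distribution of Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest enstrophy moments compatible with a prescribed probability
distribution of dissipation are found exactly for homogeneous incompressible
flow in three dimensions. The result is an explicit quadrature. It holds for
every distribution with finite mean, for vortices of any shape, and for point
values or local averages at any scale. One enstrophy distribution is extremal
at all orders $n\ge1$, and it is approached by packings of cylindrical
vortices and plane layers. The same formula gives the largest dissipation
moments for a prescribed distribution of enstrophy.
\end{abstract}

\maketitle

Simulations of turbulence have long shown that the enstrophy density
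$\Omega=|\bm\omega|^2$ fluctuates more strongly than the dissipation density
$\epsilon=2S_{ij}S_{ij}$ \cite{early}. Here $\bm\omega$ is the vorticity and
$S$ the rate of strain of the velocity ${\bf u}$, and dissipation is divided
by viscosity. The two densities have the same mean, but their higher moments
differ, and the difference survives local averaging at Taylor-scale Reynolds
numbers above $10^3$ \cite{dns}. Both densities derive from one solenoidal
field, so the probability distribution (pdf) of either must restrict that of
the other.

He et al.\ \cite{he} studied the ratio $R_n$ of the $n$th moments of enstrophy
and dissipation for cylindrical vortices. They found $R_2\approx10.65$ for the
Burgers vortex and a maximum of $81$ over all profiles. They conjectured that
$R_n$ is finite for structures of every shape and suggested that the cylinder
may be extremal. Nelkin \cite{nelkin} argued from the pressure spectrum that
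the intermittency exponents of the two densities agree.

For point values, finiteness of $R_n$ is Korn's inequality. Cassese
\cite{cassese} proved $R_n\le3^n(2n-1)^{2n}$ for $n\ge1$ in any dimension and
conjectured that the factor $3^n$ can be dropped. For plane flow it can, by
the work of Guerra \cite{guerra} and Agazzi et al.\ \cite{agazzi} on Iwaniec's
conjecture. Domelevo and Petermichl \cite{dp} have refined the plane result to
allow a mean gradient. These bounds compare one moment with another and make
no use of the shape of the pdf. Estimates that do use the shape are known
\cite{rearr}, but they contain unspecified constants.

In the present paper the whole dissipation pdf is prescribed, and the most
intermittent enstrophy pdf that can accompany it is determined. This is a
comparison principle in the spirit of Talenti's for elliptic equations
\cite{talenti}. We first state the result and evaluate it for some examples.
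We then prove the bound and construct fields that approach it.

Let ${\bf u}$ be a homogeneous solenoidal random field in three dimensions,
with $\langle|{\bf u}|^2+|\nabla{\bf u}|^2\rangle<\infty$. Isotropy is not
needed. Let $[f]_\ell({\bf x})=\int f({\bf x}+{\bf y})\,d\kappa({\bf y})$,
where $\kappa$ is any probability measure. This covers averages over a ball,
cylinder or line of size $\ell$, as well as point values. Put
$s=[\epsilon]_\ell^{1/2}$ and $w=[\Omega]_\ell^{1/2}$, and define
\begin{equation}
\epsilon_n(\ell)=\langle s^{2n}\rangle,\qquad
\Omega_n(\ell)=\langle w^{2n}\rangle,
\label{mom}
\end{equation}
and $R_n=\Omega_n(\ell)/\epsilon_n(\ell)$. Homogeneity gives
$\langle s^2\rangle=\langle w^2\rangle\equiv E$, and we assume $E>0$.

For $0<t<1$ let $s_*(t)=\inf\{a\ge0:{\rm Prob}(s>a)\le t\}$ be the decreasing
rearrangement of $s$, and define $w_*$ likewise. Then
$Q(t)=\int_0^ts_*^2\,d\tau$ is the dissipation carried by the most intense
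fraction $t$ of the volume. For $0<z\le E$ set
\begin{equation}
I(z)^2=\max_{0\le t\le1}t\,[z-Q(t)],\quad
C(z)=\int_z^E\frac{dz'}{2I(z')}.
\label{IC}
\end{equation}
The function $I$ is continuous and positive. Since $Q(t)\ge Et$, we have
$I\le z/(2\sqrt E)$. Thus $C$ decreases from $\infty$ to $0$ and has an
inverse $C^{-1}$.

Our result has three parts. First, with $x_+=\max(x,0)$, every such field
obeys
\begin{equation}
\langle(w-c)_+^2\rangle\le C^{-1}(c)\qquad(c\ge0)
\label{tail}
\end{equation}
and, for every real $n\ge1$,
\begin{equation}
\Omega_n(\ell)\le n(2n-1)\int_0^E C(z)^{2n-2}\,dz .
\label{main}
\end{equation}
For $1/2<n<1$, (\ref{main}) holds with the inequality reversed.

Second, these bounds are best possible for every pdf. Given $\kappa$ and any
distribution of $s$ with $0<E<\infty$, there is a sequence of smooth,
homogeneous, isotropic, solenoidal fields with two properties. Their
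rearrangements $s_*$ converge to the prescribed one in every $L^q(0,1)$,
$1\le q<\infty$, that contains it. Along the sequence, the left sides of
(\ref{tail}) and (\ref{main}) tend to the right sides for all $c\ge0$ and all
$n>1/2$ at once.

Third, both statements remain true when enstrophy and dissipation are
interchanged.

The extremal distribution can be read off from (\ref{IC}). The function $I^2$
is a maximum of linear functions of $z$. It is therefore convex, the
maximizing values of $t$ do not decrease with $z$, and the smallest maximizer
$t(z)$ equals $dI^2/dz$ almost everywhere. Also $t(z)\to0$ as $z\to0$, since
$Q(t(z))<z$. Define a random variable $W\ge0$ by
\begin{equation}
{\rm Prob}\,[W>C(z)]=t(z).
\label{W}
\end{equation}
Two integrations with $dC=-dz/2I$ give $\langle(W-C(z))_+\rangle=I(z)$ and
$\langle(W-C(z))_+^2\rangle=z$. Any nonnegative variable satisfies
\begin{equation}
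\langle w^p\rangle=p(p-1)\int_0^\infty c^{p-2}\langle(w-c)_+\rangle\,dc
\quad(p>1).
\label{layer}
\end{equation}
Hence $W$ gives equality in (\ref{tail}) and (\ref{main}).

For the pdfs commonly used to model dissipation, $W$ comes from a single
vortex profile. Write the azimuthal velocity of a cylindrical vortex as
$r\,m(t)/2$, with $t\propto r^2$. Then
\begin{equation}
\omega=m+t\,\frac{dm}{dt},\qquad
\epsilon^{1/2}=\left|t\,\frac{dm}{dt}\right| .
\label{cyl}
\end{equation}
If $s_*$ is smooth near a maximizer in (\ref{IC}), that maximizer satisfies
\begin{equation}
z=Q(t)+t\,s_*(t)^2,\qquad I(z)=t\,s_*(t),
\label{stat}
\end{equation}
and $(ts_*)'\ge0$. Suppose that $s_*$ is smooth and that $(ts_*)'$ is positive
up to some point of $(0,1]$ and negative beyond it. This is so for lognormal,
stretched-exponential and powerlaw pdfs. Then $dz=2s_*\,d(ts_*)$, the
maximizer sweeps out the interval $0<t\le\theta\equiv t(E)$, and integration
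of $dC=-d(ts_*)/t$ gives
\begin{equation}
W_*(t)=s_*(\theta)+\int_t^\theta s_*(\tau)\frac{d\tau}{\tau}-s_*(t)
\quad(t<\theta),
\label{profile}
\end{equation}
with $W_*=0$ for $t>\theta$. By (\ref{cyl}), this is the vorticity of a vortex
in which the strain values above $s_*(\theta)$ are arranged in decreasing
order from the axis. The weaker strain lies in irrotational fluid outside.

Consider first a dissipation that equals $1$ on a fraction $E$ of the volume
and vanishes elsewhere. Then $I=z/2$ and $C=\ln(E/z)$, so the least upper
bound on $R_n$ is $\Gamma(2n+1)/2$ for $n\ge1$. In particular $R_2\le12$,
whatever the geometry and the filling fraction. Burkholder \cite{burk84} found
the same constant for transforms of bounded martingales.

For the powerlaw $s_*=t^{-\gamma}$, $0<\gamma<1/2$, we find
$\theta^{1-2\gamma}=1/(2-2\gamma)$ and
$W_*=(\gamma^{-1}-1)(t^{-\gamma}-\theta^{-\gamma})_+$. If $\gamma<1/4$, the
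sharp bound is
\begin{equation}
R_2\le\frac{24\,(1-\gamma)^3\,\theta^{1-4\gamma}}{(1-2\gamma)(1-3\gamma)} .
\label{power}
\end{equation}
It tends to $12$ as $\gamma\to0$, and to the value $81$ of Ref.~\cite{he} as
$\gamma\to1/4$. For ${\rm Prob}(s^2>x)=\exp(-x^\beta)$, Eq.~(\ref{profile})
shows that $W_*$ grows like $[\ln(1/t)]^{1+1/(2\beta)}$. The extremal
enstrophy tail then has stretching exponent $\beta/(1+2\beta)$.

The proof of (\ref{tail}) and (\ref{main}) starts from the inequality
\begin{equation}
\langle h_\lambda\rangle\ge0,\quad
h_\lambda=[s^2-(w-\lambda)^2]\,{\bf 1}_{\{s+w>\lambda\}},
\label{key}
\end{equation}
for all $\lambda\ge0$, and its counterpart with $s$ and $w$ interchanged. The
integrand goes back to Burkholder and \v{S}ver\'ak. For point values in plane
flow, (\ref{key}) is contained in Refs.~\cite{guerra,agazzi}, and the
integrand is written in this form in Ref.~\cite{dp}. We need it for local
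averages in three dimensions. We derive it from an obstacle decomposition, a
method used for weak-type estimates by Ouyang, Spector and Stockdale
\cite{oss}; see also Ref.~\cite{bs}.

Take first $N$ solenoidal fields with square-integrable gradients in a
periodic box. Collect their vorticities into one vector $\bm\omega$ with $3N$
components and their strains into one array $S$. For the moment let
$w=|\bm\omega|$ and $s=\sqrt2\,|S|$. For $\lambda>0$ and $0<\delta\le1$, let
$\bm\phi_\delta$ minimize the convex functional
\[
\int\Big[\tfrac12|\nabla\bm\phi|^2+\lambda\sqrt{|\bm\phi|^2+\delta^2}
-\bm\omega\cdot\bm\phi\Big]
\]
over periodic $\bm\phi$ in the Sobolev space $H^1$. Since $\bm\omega$ has zero
mean, the last term is bounded by a multiple of the $L^2$ norm
$\|\nabla\bm\phi\|$. The middle term controls the mean of $\bm\phi$. So the
minimizer exists and is bounded in $H^1$ uniformly in $\delta$. It satisfies
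\[
-\nabla^2\bm\phi_\delta=\bm\omega-\bm\mu_\delta,\qquad
\bm\mu_\delta=\frac{\lambda\bm\phi_\delta}{\sqrt{|\bm\phi_\delta|^2+\delta^2}},
\]
and is therefore bounded in $H^2$ as well. Because $\bm\mu_\delta$ is the
gradient of a convex function of $\bm\phi_\delta$,
\[
\int\bm\mu_\delta\cdot(\bm\omega-\bm\mu_\delta)
=\int\partial_j\bm\mu_\delta\cdot\partial_j\bm\phi_\delta\ge0 .
\]

Let $\delta\to0$ along a sequence on which $\bm\phi_\delta\to\bm\phi$ weakly
in $H^2$ and almost everywhere, and $\bm\mu_\delta\to\bm\mu$ weakly in $L^2$.
Put ${\bf f}=\bm\omega-\bm\mu=-\nabla^2\bm\phi$ and $A=\{\bm\phi\ne0\}$. Then
$|\bm\mu|\le\lambda$, with equality on $A$. Weak lower semicontinuity of the
norm gives $\int\bm\mu\cdot{\bf f}\ge0$. The gradient of a Sobolev function
vanishes almost everywhere on its zero set. Applied twice, this shows that all
second derivatives of $\bm\phi$ vanish almost everywhere outside $A$. In
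particular, $w=|\bm\mu|\le\lambda$ there.

Now set ${\bf v}=\nabla\times\bm\phi$, field by field. Its strain $S({\bf v})$
vanishes outside $A$, and
$2\|S({\bf v})\|^2=\|\nabla{\bf v}\|^2\le\|{\bf f}\|^2$. Integration by parts
and the Schwarz inequality yield
\begin{equation}
\|{\bf f}\|^2\le\int{\bf f}\cdot\bm\omega=2\int S({\bf v}):S
\le\|{\bf f}\|\Big(\int_As^2\Big)^{1/2}.
\label{local}
\end{equation}
Since $|{\bf f}|\ge|w-\lambda|$ on $A$, it follows that
$\int_A[s^2-(w-\lambda)^2]\ge0$. On $A$ this integrand is at most $h_\lambda$,
because it is nonpositive where $s+w\le\lambda$. Outside $A$ we have
$w\le\lambda$, and so $h_\lambda\ge0$. Therefore $\int h_\lambda\ge0$.

To interchange $s$ and $w$, decompose $\sqrt2\,S$ instead of $\bm\omega$, with
$\phi$ an array of symmetric matrices. The identity in (\ref{local}) is
replaced by
\[
\int(-\nabla^2\phi):\sqrt2\,S
=-\sqrt2\int[\nabla\times(\nabla\cdot\phi)]\cdot\bm\omega ,
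\]
which follows from $\nabla^2{\bf u}=-\nabla\times\bm\omega$. A symmetric
Fourier coefficient satisfies
$2|{\bf k}\times\hat\phi{\bf k}|^2\le|{\bf k}|^4|\hat\phi|^2$, as is seen by
taking ${\bf k}$ along an axis. Hence
$\sqrt2\,\|\nabla\times(\nabla\cdot\phi)\|\le\|\nabla^2\phi\|$, and the rest
of the argument is unchanged.

To pass to the random field, note that
$h_\lambda=(s+w-\lambda)_+(s-w+\lambda)$, so its average is continuous under
mean-square convergence of $s$ and $w$. Fix points
${\bf y}_1,\dots,{\bf y}_N$ and take the fields
$N^{-1/2}{\bf u}({\bf x}+{\bf y}_i)$ in a box of side $b$. Multiply them by a
cutoff that falls to zero within unit distance of the boundary, and project
them onto periodic solenoidal fields. The projection changes the gradient by
an amount whose $L^2$ norm equals that of the divergence. The two operations
thus change the gradients by $O(1/b)$ in mean square per unit volume.
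Averaging the periodic inequality and letting $b\to\infty$ proves (\ref{key})
when $\kappa$ gives weight $1/N$ to each ${\bf y}_i$. For general $\kappa$,
draw the ${\bf y}_i$ independently from $\kappa$. By the law of large numbers,
the sample averages of $\epsilon$ and $\Omega$ converge in mean, so their
square roots converge in mean square. This proves (\ref{key}) and its
counterpart. The case $\lambda=0$ follows by continuity.

Inequality (\ref{key}) involves the joint distribution of $s$ and $w$. The
next step turns it into a relation between the two separate pdfs. Fix $0<t<1$,
choose
\[
\lambda=s_*(t)+w_*(t),
\]
and define $D(a)=Q(a)-\int_0^a(w_*-\lambda)^2d\tau$. Let $a_0$ be the
probability of the event $\{w>\lambda\}$, and $a_1$ that of the larger event
$B=\{s+w>\lambda\}$. Clearly $\langle s^2{\bf 1}_B\rangle\le Q(a_1)$. Also
\[
\langle(w-\lambda)^2{\bf 1}_B\rangle\ge\int_0^{a_1}(w_*-\lambda)^2d\tau,
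\]
because $B$ contains all of $\{w>\lambda\}$, and elsewhere $(w-\lambda)^2$ is
smallest where $w$ is largest. So (\ref{key}) implies $D(a_1)\ge0$.

We have $t\ge a_0$, since $w_*(t)\le\lambda$. For $a>a_0$, the second factor in
\[
D'(a)=(s_*+w_*-\lambda)(s_*+\lambda-w_*)
\]
is nonnegative. The first factor is nonincreasing and vanishes at $a=t$. Thus
$t$ maximizes $D$ on $[a_0,1]$, and $D(t)\ge D(a_1)\ge0$. Replacing $\lambda$
by the mean of $w_*$ on $(0,t)$ can only lower
$\int_0^t(w_*-\lambda)^2d\tau$. Therefore
\begin{equation}
\int_0^tw_*^2\,d\tau-\frac1t\Big(\int_0^tw_*\,d\tau\Big)^2\le Q(t).
\label{var}
\end{equation}
In words, the variance of $w$ over its most intense fraction $t$ of the volume
cannot exceed the mean of the dissipation over its own most intense fraction
$t$.

Now let $e(c)=\langle(w-c)_+\rangle$, $Z(c)=\langle(w-c)_+^2\rangle$ and
$y=(w_*-c)_+$. Split $e=e_1+e_2$ into the integrals of $y$ over $(0,t)$ and
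$(t,1)$. Passing from $w_*$ to $y$ does not increase differences, and so does
not increase the variance. Hence (\ref{var}) gives
$\int_0^ty^2\le Q(t)+e_1^2/t$. On $(t,1)$ we have $y\le e_1/t$, so
$\int_t^1y^2\le e_1e_2/t$. Adding, we obtain $Z\le Q(t)+e^2/t$ for every $t$.
By (\ref{IC}), this is
\begin{equation}
e(c)\ge I(Z(c)).
\label{ode}
\end{equation}

Since $Z'=-2e$, Eq.~(\ref{ode}) says that $C(Z(c))$ has slope at least $1$
while $Z>0$. It starts from $C(E)=0$. Therefore $c\le C(Z(c))$, which is
(\ref{tail}). Insert this bound for $c$ in (\ref{layer}), with $p=2n$, and
change variable to $z=Z(c)$. The result is (\ref{main}) for $n\ge1$ and its
reverse for $1/2<n<1$. Only (\ref{key}) and the equality of means were used,
so the bounds also hold with $s$ and $w$ interchanged.

We turn to the construction of fields that approach equality. It is enough to
treat an $s_*$ with finitely many values. To see this, approximate a general
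$s_*$ by an increasing sequence of such functions. The corresponding $Q_j$
increase uniformly to $Q$, so $I_j$ decreases to $I$ and $C_j$ increases to
$C$. The right sides of (\ref{tail}), and of (\ref{main}) for $n\ge1$, converge
monotonically. For $1/2<n<1$ they also converge, because
$C_j\ge(E_j-z)/(2\sqrt E)$ makes the integrands uniformly integrable. We then
choose the $j$th field so that its $s_*$ and $w_*$ are within $1/j$, in $L^j$,
of those of the $j$th approximation.

We use plane flows ${\bf u}=(-\partial_2\psi,\partial_1\psi,0)$ in a unit
square, starting from rest, and work for now with point values. A region is in
the state $(X,Y)$ if $\psi_{12}=0$, $\psi_{11}-\psi_{22}=X$ and
$\psi_{11}+\psi_{22}=Y$ there. Then $s=|X|$ and $w=|Y|$, and $(0,Y)$ is rigid
rotation.

Suppose that a state is a weighted mean of two states that differ by a
multiple of $(1,1)$. It can be split into plane layers of those two states,
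with the weights as area fractions. To do so, fill most of the region with
squares and add $M^{-2}\chi\,g(Mx_1)$ to $\psi$ in each. Here $g$ is periodic,
$g''$ takes the two required values, and the cutoff $\chi$ equals $1$ on most
of the square. For large $M$ the velocity gradient stays bounded, uniformly as
the exceptional area is made small. We neglect such areas below. Using $x_2$
gives splittings along $(1,-1)$. Iterated splittings of this kind, called
laminates, are a standard tool \cite{lam}.

One combination of two splittings will be needed. For $0<l<l'$, put
$\delta=(l'-l)/2$ and perform
\begin{equation}
\begin{split}
(0,c+l)&\to(-l,c),\ (\delta,c+l+\delta),\\
(\delta,c+l+\delta)&\to(l',c),\ (0,c+l').
\end{split}
\label{step}
\end{equation}
Starting with an area $I/l$, where $I$ is a constant, this leaves an area
$I/l'$ in rigid rotation. The remainder has $w=c$, has $s=l$ or $l'$, and
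carries total dissipation $I(l'-l)$. Its area and its dissipation are the same
as those of the profile $s=I/t$ on $I/l'<t<I/l$.

For $l=c=0$ we modify the step. Split an area $2I/l'$ of resting fluid into
$\pm(l'/2,l'/2)$, and these into $\pm(l',0)$ and $\pm(0,l')$. Again an area
$I/l'$ rotates rigidly, and the remainder carries dissipation $Il'$. The sense
of rotation is immaterial, since later operations can be applied with either
sign of $\psi$.

The construction follows the maximizer in (\ref{IC}) as $z$ falls from $E$ to
$0$. The maximum is positive, so maximizers lie in $(0,1)$. None lies at a
corner of the polygon $Q$, because the slope of $t[z-Q(t)]$ jumps upward
there. Thus (\ref{stat}) holds. Within an interval on which $s_*$ has a
constant value $\sigma$, there is at most one maximizer, and it moves according
to $dz=2\sigma^2dt$. By monotonicity, the maximizer descends to zero through
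finitely many such continuous stretches, separated by jumps.

At each stage $(z,t)$ we arrange that an area $t$ rotates rigidly with
$w=C(z)+s_*(t)$. The remaining area is finished: there $s$ and $w$ are
distributed as $s_*$ and $W_*$ are on $(t,1)$.

For a continuous stretch from $t_2$ down to $t_1$, fill the rotating region
with disks. In a disk of radius $r_0$ put $t=t_2r^2/r_0^2$. Replace the
constant value $m_2$ of $m$ by
\begin{equation}
m(t)=m_2+\sigma\ln(t_2/t)\qquad(t_1\le t\le t_2),
\label{annulus}
\end{equation}
with a rigid core for $t<t_1$. The velocity remains continuous. By
(\ref{cyl}), the annulus has $s=\sigma$ and $w=m-\sigma$. This $w$ equals
$C(z)$, because the two agree at $t_2$ and $dC=-dz/2I=-\sigma\,dt/t$. The core
has $w=C+\sigma$, as required.

At a jump, let $t_1<t_2$ be the smallest and largest maximizers, and put
$c=C(z)$ and $I=I(z)$. By (\ref{stat}), we must pass from an area $t_2$ in the
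state $(0,c+I/t_2)$ to an area $t_1$ in the state $(0,c+I/t_1)$. The area
finished on the way must have $w=c$, with $s$ distributed as $s_*$ on
$(t_1,t_2)$. For $(I/t_2)^2\le k\le(I/t_1)^2$ define
\[
G(k)=\int_{t_1}^{t_2}(s_*^2-k)_+dt,\quad
G_0(k)=\int_{t_1}^{t_2}\Big(\frac{I^2}{t^2}-k\Big)_+dt .
\]
The convex polygon $G$ and the area $t_2-t_1$ determine the required
distribution. By (\ref{IC}), $Q(t)\ge z-I^2/t$, with equality at $t_1$ and
$t_2$. Hence
\[
\int_{t_1}^t(s_*^2-k)\,d\tau\ge\int_{t_1}^t\Big(\frac{I^2}{\tau^2}-k\Big)d\tau,
\]
with equality at $t=t_2$. Maximizing both sides over $t$ gives $G\ge G_0$. The
two functions agree at both ends of the range of $k$.

Apply (\ref{step}) successively along a chain $I/t_2=l_0<\dots<l_J=I/t_1$.
This leaves the correct rotating area in the correct state. The integral of
$(s^2-k)_+$ over the newly finished area equals $G_0(k)$ at each $k=l_i^2$,
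because every step matches the profile $I/t$ in area and dissipation. The
integral is linear in $k$ between these points. Chains therefore realize all
polygons inscribed in the graph of $G_0$. By dividing the rotating region
among several chains, we realize all weighted means of such polygons.

The polygon $G$ is such a mean. This is a finite case of a known description
of extreme points under majorization \cite{kms}, and it follows by induction
on the number of corners. Let $H$ be the inscribed polygon whose vertices have
the same abscissas as those of $G$, so that $G\ge H\ge G_0$. If $G\ne H$, then
$G-H$ has a concave corner, since it vanishes at both ends. There is thus a
largest $\rho>0$ for which $\tilde G=G+\rho(G-H)$ is convex. The polygon
$\tilde G$ has fewer corners than $G$, lies above $G_0$, and has the same end
values. Since $G=(\tilde G+\rho H)/(1+\rho)$, the induction is complete.

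The start from rest is treated as a jump with $z=E$, $c=0$, $t_1=t(E)$ and
$t_2=\infty$, where $s_*=0$ and $Q=E$ for $t>1$. The inequality
$Q(t)\ge E-I^2/t$ still holds, with equality at $t_1$ and as $t\to\infty$. The
chains now begin with the modified step at $l_0=0$. That step matches the
dissipation of the profile $I/t$, which is all that is needed for agreement
with $G_0$ at the points $k=l_i^2$. All the fluid that is used ends either in
rigid rotation or with $s>0$. Its total area is therefore the length of the
interval on which $s_*>0$, which is at most $1$. Any other fluid stays at rest.

We stop the last stretch at a small core area $t$. This changes the $q$th
moments of $s$ and $w$ by $O(t|\ln t|^q)$. There are finitely many operations,
so the neglected areas can be made to contribute arbitrarily little as well.
Extend the flow periodically, smooth it, and give it a uniformly random shift
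and a random orientation in space. The resulting field is homogeneous and
isotropic. Under the dilation ${\bf u}({\bf x})\to b\,{\bf u}({\bf x}/b)$ with
$b\to\infty$, its local averages approach its point values. This proves the
second part of the result.

For the third part it remains to prove sharpness. Replace each annulus
(\ref{annulus}) by repetitions of
\[
\begin{split}
(0,m)&\to(-\sigma,m-\sigma),\ (\delta,m+\delta),\\
(\delta,m+\delta)&\to(\sigma,m+2\delta-\sigma),\ (0,m+2\delta).
\end{split}
\]
Each repetition raises $m$ by $2\delta$ and multiplies the rotating area by
$(\sigma-\delta)/(\sigma+\delta)$. As $\delta\to0$ this reproduces the
distribution given by (\ref{annulus}). The construction now consists of
splittings alone. Exchanging $X$ with $Y$ takes splittings into splittings and
exchanges $s$ with $w$. This completes the proof.

A bound that is independent of the pdf is recovered by an argument of
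Baernstein and Montgomery-Smith \cite{bms}. For $p=2n>2$ and bounded
gradients, integrating (\ref{key}) against $\lambda^{p-3}d\lambda$ gives
$\langle U\rangle\le0$, where $U=[w-(p-1)s](s+w)^{p-1}$. Burkholder's
pointwise inequality \cite{burk88},
\[
w^p-(p-1)^ps^p\le p\,(1-1/p)^{p-1}\,U\qquad(s,w\ge0),
\]
then gives $R_n\le(2n-1)^{2n}$. The fields constructed above have bounded
gradients. So the right side of (\ref{main}) never exceeds
$(2n-1)^{2n}\epsilon_n(\ell)$, the value corresponding to the constant
conjectured in Ref.~\cite{cassese}. The powerlaw example approaches that value
as $\gamma\to1/(2n)$. The same holds with the two densities interchanged. The
logarithmic slopes of finite $\Omega_n(\ell)$ and $\epsilon_n(\ell)$ between
scales $\ell_d<L$ therefore differ by at most $4n\ln(2n-1)/\ln(L/\ell_d)$.

Two conclusions follow. First, the dissipation pdf at any scale sets an exact
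limit on the intermittency of enstrophy at that scale. The limit can lie far
below the best bound based on a single moment, as the values $12$ and $81$ for
$R_2$ illustrate. Second, the suggestion of Ref.~\cite{he} that cylindrical
vortices are extremal holds pdf by pdf. No three-dimensional structure can
exceed the enstrophy moments reached by parallel vortices and plane layers,
and for the usual model pdfs all the vorticity of the extremal distribution
lies in the single profile (\ref{profile}).

These results are kinematic. They apply to homogeneous Navier-Stokes
turbulence at any Reynolds number, but the extremal fields are not claimed to
persist under the dynamics, and real turbulence may lie well inside the
bounds. Any smaller bound must use the equation of motion or other information
beyond homogeneity, isotropy, incompressibility and the dissipation pdf at the
given scale.

\end{document}
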